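\documentclass[a4paper, 11pt]{amsart}

\usepackage{amssymb,amsmath,amsthm,amsfonts}
\usepackage{enumerate}
\usepackage{hyperref}
\usepackage[left=2.5cm,right=2.5cm]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\M}{\mathbb{M}}
\newcommand{\sumsf}{\sideset{}{^\flat}\sum}
\newcommand{\sumred}{\sideset{}{^*}\sum}

\title{A sharp counting form of S\'ark\"ozy's theorem for shifted primes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that, among the sets $A \subseteq [N]$ of density $\alpha$, the least possible number of pairs whose difference is one less than a prime is
\[
\frac{|A|^2}{\log N}\exp\Big(-(\log 2+o(1))\frac{\log (1/\alpha)}{\log\log(1/\alpha)}\Big)
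\]
whenever $\alpha \to 0$ and $\alpha = N^{-o(1)}$. Thus Ruzsa's construction is extremal for this problem, including the constant $\log 2$. We also show that $N^{1/2+\varepsilon}$ elements force a difference which is one less than an almost prime, and that the van der Corput constant of the shifted primes is $\gg N^{-1/2}$.
\end{abstract}

\maketitle

\section{Introduction}
S\'ark\"ozy~\cite{Sar78} proved in 1978 that a set of integers of positive density has two elements which differ by $p-1$ for some prime $p$. We shall determine how many such pairs there have to be. Write $[N] := \{1,\dots,N\}$, and for $A \subseteq [N]$ put
\[
R(A) := \#\{(a,b) \in A^2 : a-b+1 \text{ is prime}\}.
\]

\begin{theorem}\label{main}
For every $\varepsilon>0$ there is $c>0$ with the following property. Let $N$ and $M = \alpha N$ be positive integers with $N^{-c} \leq \alpha \leq c$, and let $\mathcal{L} := \log(1/\alpha)/\log\log(1/\alpha)$. Then
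\[
2^{-(1+\varepsilon)\mathcal{L}} \frac{M^2}{\log N} \leq \min_{\substack{A \subseteq [N] \\ |A| = M}} R(A) \leq 2^{-(1-\varepsilon)\mathcal{L}} \frac{M^2}{\log N}.
\]
\end{theorem}

Most earlier work concerns the size $f(N)$ of the largest $A \subseteq [N]$ with $R(A)=0$. S\'ark\"ozy's estimate was sharpened by Lucier~\cite{Luc08}, by Ruzsa and Sanders~\cite{RS08}, and by Wang~\cite{Wan20}, who reached $f(N) \ll N\exp(-c(\log N)^{1/3})$. Green~\cite{Gre24} then proved that $f(N) \ll N^{1-c}$. Thorner and Zaman~\cite{TZ24} made his exponent explicit, and better exponents have been derived from the generalised Riemann hypothesis (see~\cite[Section 1]{Gre24} and~\cite{GN26}). In the other direction, a construction of Ruzsa~\cite{Ruz84} gives, as recorded in~\cite{Gre24},
\begin{equation}\label{ruzsa}
f(N) \geq 2^{(1+o(1))\log N/\log\log N},
\end{equation}
and Green suggests that this may be near the truth.

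The suggestion can be read as a statement about $R(A)$. By Tur\'an's theorem, $|A|+2R(A) \geq |A|^2/f(N)$ for all $A \subseteq [N]$, with equality for a largest set with $R(A)=0$. So (\ref{ruzsa}) is sharp if and only if
\[
|A|+2R(A) \geq 2^{-(1+o(1))\log N/\log\log N}|A|^2 \quad\text{for all } A \subseteq [N].
\]
Theorem~\ref{main} proves this inequality for sets with at least $N^{1-c}$ elements, in the stronger and optimal form where $N$ is replaced by $N/|A|$ in the exponent. Wang~\cite{Wan21} found many shifted primes in a difference set by a density increment argument, but we know of no earlier bound as strong as $R(A) \geq \alpha^{2+o(1)}N^2/\log N$.

We do not determine $f(N)$, and Theorem~\ref{main} says nothing about small sets. Green points out that an exponent below $1/2$ in the upper bound for $f(N)$ would locate a prime congruent to $1$ modulo $q$ earlier than the generalised Riemann hypothesis is known to do. Our second result reaches the exponent $1/2$ when primes are relaxed to almost primes.

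\begin{theorem}\label{almost}
There is an absolute constant $c_1>0$ such that the following holds. Let $0<\varepsilon\leq 1/2$, let $N$ be large in terms of $\varepsilon$, and let $A \subseteq [N]$ satisfy $|A| \geq N^{1/2+\varepsilon}$. Then there are $a>b$ in $A$ such that neither $a-b+1$ nor $a-b-1$ has a prime factor below $N^{c_1\varepsilon^3}$. In particular, both numbers have $O(\varepsilon^{-3})$ prime factors.
\end{theorem}

Ruzsa's construction makes each $a-b+1$ composite by giving it a prime factor of size $N^{o(1)}$. By Theorem~\ref{almost}, no construction of this kind has more than $N^{1/2+o(1)}$ elements.

Our third result shows that the method of~\cite{Gre24} cannot pass the same exponent, whatever is known about the primes. Let $\gamma(N)$ be the infimum of $a_0$ over all real cosine polynomials
\begin{equation}\label{cosine}
P(\theta) = a_0 + \sum_{p \leq N} a_{p-1}\cos(2\pi(p-1)\theta) \quad\text{with } P \geq 0 \text{ and } P(0)=1.
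\end{equation}
Green bounds $f(N)$ by means of $f(N) \leq 2N\gamma(N)$. He remarks that no lower bound for $\gamma(N)$ seems to be known beyond the bound $N^{-1+o(1)}$ which comes from (\ref{ruzsa}).

\begin{theorem}\label{vdc}
We have $\gamma(N) \gg N^{-1/2}$.
\end{theorem}

To prove Theorem~\ref{main} we follow Green in weighting the shifted primes so that their exponential sum has almost non-negative real part. The number of pairs which this produces depends on how large the weight can be, and the main point is to build a weight which is as small as possible. Green's weight is multiplied by about $4$ for every small prime dividing $n$. We use an alternating Fej\'er kernel at each prime, which brings the factor down to $2+o(1)$, and we truncate the product of these kernels in an orthogonal expansion, which preserves both this factor and the positivity.

On the major arcs we use the zero-free half-plane for Dirichlet $L$-functions from the recent preprint~\cite{OAI26}. Some input of this sort is needed. When $A$ consists of the multiples of $q$, the theorem gives a lower bound for the number of primes congruent to $1$ modulo $q$, and an exceptional zero very close to $1$ would violate it. The half-plane enters only in the lower bound of Theorem~\ref{main}.

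Theorem~\ref{almost} has two ingredients. The first is a bound for the Fourier coefficients of a sparse set at rationals. It is a variant of the arithmetic level-$d$ inequality of Green and Sawhney~\cite{GS24}, designed to remain useful for all densities above $N^{-1/2+\varepsilon}$. The second is a positive definite Selberg weight. This lets us sieve the differences of $A$ without knowing how they are distributed to small moduli.

Section~\ref{inputs} lists the facts about primes which we quote. The weight is constructed in Section~\ref{arcs}, and Theorem~\ref{main} is deduced in Section~\ref{proofmain}. Sections~\ref{spread} and~\ref{sieve} contain the proof of Theorem~\ref{almost}, and Section~\ref{vdcsec} that of Theorem~\ref{vdc}.

\section{Notation}
We write $\T := \mathbb{R}/\Z$ and $e(\theta) := e^{2\pi i\theta}$. If $f:\Z\to\mathbb{C}$ has finite support, then $\widehat{f}(\theta) := \sum_n f(n)e(-n\theta)$. If $f$ is periodic, then $\M f$ is its mean value, and its Fourier coefficients are
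\[
\widetilde{f}(\xi) := \M\big(f(n)e(-n\xi)\big), \qquad \xi \in \Q/\Z .
\]
Suppose that $f_p$ has period $p$ for each $p$ in a finite set of primes. By the Chinese remainder theorem, the Fourier coefficients of $\prod_p f_p$ are supported on the points $\xi=\sum_p \xi_p$ with $p\xi_p=0$, and
\begin{equation}\label{crt}
\text{the coefficient of } \prod_p f_p \text{ at } \sum_p \xi_p \text{ is } \prod_p \widetilde{f_p}(\xi_p).
\end{equation}

The letter $p$ always denotes a prime, $\omega(q)$ is the number of primes dividing $q$, and $\Lambda'(n)$ equals $\log n$ if $n$ is prime and $0$ otherwise. A sum marked with $\flat$ runs over squarefree integers, and one marked with $*$ over reduced residue classes. For squarefree $r$, the Ramanujan sum is
\[
c_r(n) := \sumred_{b \bmod r} e(bn/r) = \prod_{p \mid r}(p1_{p \mid n}-1).
\]
The Fej\'er kernel is
\[
F_H(\theta) := \sum_{|h|<H}\Big(1-\frac{|h|}{H}\Big)e(h\theta) = \frac1H\Big(\frac{\sin \pi H\theta}{\sin \pi\theta}\Big)^2 \in [0,H].
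\]

\section{The distribution of primes}\label{inputs}
We need three facts. The first is the main result of~\cite{OAI26}.

\begin{theorem}\label{qrh}
No Dirichlet $L$-function has a zero in the half-plane $\Re(s)>7/8$.
\end{theorem}

By the truncated explicit formula~\cite[Proposition 5.25]{IK04} and the orthogonality of characters, it follows that
\begin{equation}\label{pnt}
\sum_{\substack{n \leq x \\ n \equiv b \ (\mathrm{mod}\ s)}} \Lambda'(n) = \frac{1_{(b,s)=1}}{\phi(s)}\,x + O(N^{9/10})
\end{equation}
uniformly for $x,s \leq 2N$ and all $b$. Any fixed zero-free half-plane would serve, after a change in the numerical exponents below.

The second is Vinogradov's estimate~\cite[Chapter 25]{Dav00}. If $(b,r)=1$ and $|\theta-b/r| \leq r^{-2}$, then for $x \leq 2N$,
\begin{equation}\label{vin}
\sum_{n \leq x}\Lambda'(n)e(n\theta) \ll \big(Nr^{-1/2}+N^{4/5}+(Nr)^{1/2}\big)\log^4 N.
\end{equation}

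The third is the Brun--Titchmarsh inequality~\cite[Theorem 6.6]{IK04}. For $x \geq 2s$, any residue class modulo $s$ contains $O\big(x/(\phi(s)\log(x/s))\big)$ primes up to $x$.

\section{Major and minor arc estimates}\label{arcs}
Fix an even integer $L \geq 2$ and put $\kappa := L/(L-1) \leq 2$. In this section and the next, implied constants may depend on $L$.

For each prime $p$ we define a function $w_p$ of period $p$. If $p \leq 2L$, let $w_p(n) := p1_{p \mid n}$. If $p>2L$, let
\[
w_p(n) := 1+\kappa\sum_{|h|<L}(-1)^h\Big(1-\frac{|h|}{L}\Big)1_{n \equiv h \ (\mathrm{mod}\ p)} .
\]
In the second case $\widetilde{w_p}(b/p) = 1_{p \mid b}+\kappa p^{-1}F_L(1/2-b/p)$, and $F_L(1/2)=0$ because $L$ is even. Hence, for all $p$,
\begin{equation}\label{wp}
w_p(-1)=0, \qquad \widetilde{w_p}(0)=1, \qquad 0 \leq \widetilde{w_p}(b/p) \leq 2L/p \quad\text{if } p \nmid b.
\end{equation}
Given $Q \geq 2$, our weight is
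\[
W := \sumsf_{q \leq Q} u_q, \qquad\text{where}\quad u_p := (1-1/p)w_p-1 \quad\text{and}\quad u_q := \prod_{p \mid q}u_p .
\]
We have $|u_p| \leq p$, and so $|u_q| \leq q$. Put
\[
S(\theta) := \sum_{n=1}^N\Big(1-\frac nN\Big)\Lambda'(n+1)W(n)e(-n\theta).
\]
This section is devoted to the following estimate.

\begin{prop}\label{positivity}
Let $N$ be large in terms of $L$, and let $2 \leq Q \leq N^{1/1000}$. Then
\begin{enumerate}[(i)]
\item $\Re S(\theta) \geq -O(NQ^{-1/2})$ for all $\theta \in \T$;
\item $\Re S(\theta) \geq N/6$ whenever $|\theta| \leq 1/(4N)$.
\end{enumerate}
\end{prop}

We begin with the arithmetic factor of the main term. The density of the shifted primes modulo $p$ is $\Lambda_p(n) := \frac{p}{p-1}1_{p \nmid n+1}$. For $\xi \in \Q/\Z$ with denominator $r$, define
\[
\mathfrak{S}(\xi) := \sumsf_{q \leq Q}\M\Big(u_q(n)e(-n\xi)\prod_{p \mid qr}\Lambda_p(n)\Big).
\]

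\begin{lemma}\label{singular}
We have $\mathfrak{S}(0)=1$. If $\xi$ has denominator $r$, then $|\mathfrak{S}(\xi)| \ll r^{-1/2}$. If moreover $r \leq Q$, then $\mathfrak{S}(\xi)$ is real and non-negative.
\end{lemma}

\begin{proof}
Since $w_p(-1)=0$, we have $u_p\Lambda_p = w_p-\Lambda_p$, and this function has mean zero. By (\ref{crt}), the term indexed by $q$ therefore vanishes unless $r$ is squarefree and $q \mid r$. For squarefree $r$, write $\xi=\sum_{p \mid r}\xi_p$, where $\xi_p$ has denominator $p$. Then
\[
\mathfrak{S}(\xi) = \sum_{\substack{q \mid r \\ q \leq Q}}\ \prod_{p \mid q}\big(\widetilde{w_p}(\xi_p)-\widetilde{\Lambda_p}(\xi_p)\big)\prod_{p \mid r/q}\widetilde{\Lambda_p}(\xi_p).
\]
If $r \leq Q$, every divisor of $r$ occurs, and the sum equals $\prod_{p \mid r}\widetilde{w_p}(\xi_p)$. This is non-negative by (\ref{wp}), and it is $1$ when $r=1$. For all $r$, we use $|\widetilde{\Lambda_p}(\xi_p)| = 1/(p-1) \leq 2/p$ and (\ref{wp}) to get $|\mathfrak{S}(\xi)| \leq (2L+4)^{\omega(r)}/r \ll r^{-1/2}$.
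\end{proof}

\begin{proof}[Proof of Proposition~\ref{positivity}]
Put $T := N^{1/50}$. We call $\theta$ \emph{major} if $\theta=\xi+\beta$, where $\xi$ is a rational with denominator $r \leq T$ and $|\beta| \leq T/N$.

Suppose that $\theta$ is major. The function $u_q(n)e(-n\xi)$ has period $qr \leq QT$ and is bounded by $Q$. We split into classes modulo $qr$, apply (\ref{pnt}), and sum over $q$. This gives
\[
\sum_{n \leq x}\Lambda'(n+1)W(n)e(-n\xi) = \mathfrak{S}(\xi)x+O(Q^3TN^{9/10}) \qquad (1 \leq x \leq N).
\]
The sequence $(1-n/N)e(-n\beta)$ has total variation $O(T)$ on $[N]$, and $Q^3T^2N^{9/10} \leq N^{19/20}$. So partial summation yields
\[
S(\theta) = \mathfrak{S}(\xi)G(\beta)+O(N^{19/20}), \qquad G(\beta) := \sum_{n=1}^N\Big(1-\frac nN\Big)e(-n\beta).
\]
Here $|G(\beta)| \leq N$ and $\Re G(\beta) = (F_N(\beta)-1)/2 \geq -1/2$. By Lemma~\ref{singular}, the real part of $\mathfrak{S}(\xi)G(\beta)$ is at least $-O(1)$ if $r \leq Q$, and its absolute value is $O(NQ^{-1/2})$ if $r>Q$. This proves (i) for major $\theta$. Taking $\xi=0$ proves (ii), since $F_N(\beta) \geq 4N/\pi^2$ for $|\beta| \leq 1/(2N)$.

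Suppose now that $\theta$ is not major. Expanding each $u_q$ in its Fourier series, we write $W(n)$ as a linear combination of the functions $e(jn/q)$ with $q \leq Q$, with coefficients of total absolute value at most $Q^3$. Fix $j/q$. By Dirichlet's theorem there is a reduced fraction $b/r$ with
\[
r \leq \frac{NQ}{T} \qquad\text{and}\qquad \Big|\theta-\frac jq-\frac br\Big| \leq \frac{T}{rNQ}.
\]
If $r \leq T/Q$, then $\theta$ would be major, so $r>T/Q$. By (\ref{vin}) and partial summation,
\[
S(\theta) \ll Q^3\big(N(Q/T)^{1/2}+N^{4/5}\big)\log^4N \ll N^{1-1/200} \leq NQ^{-1/2}. \qedhere
\]
\end{proof}

\section{Proving the main result}\label{proofmain}
Fix $\varepsilon>0$. We choose $\delta \in (0,1)$ so small, and the even integer $L$ so large, that
\begin{equation}\label{choice}
\big((1+\kappa)e^{\delta}\big)^{1+\delta} < 2^{1+\varepsilon}.
\end{equation}
The constant $c$ will be small in terms of $\varepsilon$, $\delta$ and $L$. Assume that $N^{-c} \leq \alpha \leq c$, and set
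\[
K := \log(1/\alpha), \qquad Q := \alpha^{-3}, \qquad k := \Big\lceil (1+\delta)\frac{K}{\log K}\Big\rceil, \qquad y := N^{1/(4k)}.
\]
Thus $K$ and $N$ are large, $K \leq c\log N$ and $Q \leq N^{1/1000}$. In this section $o(1)$ refers to the limit $K \to \infty$.

To pass from Proposition~\ref{positivity} to an unweighted count, we need to know that $W$ is rarely much larger than $2^k$.

\begin{lemma}\label{size}
There is a set $\mathcal{B} \subseteq [N]$ such that
\begin{enumerate}[(i)]
\item $|W(n)| \ll K\big((1+\kappa)e^{\delta}\big)^k$ for all $n \in [N]\setminus\mathcal{B}$;
\item $\sum_{n \in \mathcal{B}}\Lambda'(n+1)|W(n)| \leq \alpha^{1+\delta/2}N$.
\end{enumerate}
\end{lemma}

\begin{proof}
Call a prime $p$ \emph{special} for $n$ if $p>2L$ and $p \mid n-h$ for some $|h|<L$. For squarefree $q$, let $E_q$ be the set of those $n$ for which every prime factor of $q$ is special. It is a union of at most $(2L)^{\omega(q)}$ classes modulo $q$. For $p>2L$ we have $|u_p| \leq \kappa 1_{E_p}+1/p$. Multiplying out and using Mertens' theorem, we find that
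\begin{equation}\label{WV}
|W(n)| \leq V(n)\prod_{p \leq 2L}(1+p)\prod_{p \leq Q}\Big(1+\frac1p\Big) \ll KV(n), \qquad V(n) := \sumsf_{q \leq Q}\kappa^{\omega(q)}1_{E_q}(n).
\end{equation}
Let $\mathcal{B}$ consist of the $n \in [N]$ such that either $n<L$, or at least $k$ primes $p \leq \min(y,Q)$ are special for $n$.

Let $n \in [N]\setminus\mathcal{B}$. The special primes for $n$ divide the positive integer $\prod_{|h|<L}(n-h) \leq N^{4L}$, so at most $16Lk$ of them exceed $y$. An integer $q \leq Q$ has at most $\log Q/\log y \leq 12ck$ prime factors above $y$. We factor each $q$ in (\ref{WV}) according to whether its prime factors exceed $y$, and obtain
\[
V(n) \leq (1+\kappa)^k\cdot t^{-12ck}(1+2t)^{16Lk} \qquad\text{for any } 0<t<1.
\]
Take $t := \delta/(64L)$. Then $(1+2t)^{16L} \leq e^{\delta/2}$, and $t^{-12c} \leq e^{\delta/2}$ if $c$ is small enough. This proves (i).

If $n \in \mathcal{B}$ and $n \geq L$, then $n \in E_s$ for some product $s$ of $k$ distinct primes not exceeding $\min(y,Q)$. Such an $s$ is at most $N^{1/4}$. For squarefree $q \leq Q$, the least common multiple $[s,q]$ is therefore at most $N^{1/2}$, and $E_s \cap E_q=E_{[s,q]}$. By the Brun--Titchmarsh inequality,
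\begin{align*}
\sum_{\substack{n \in \mathcal{B} \\ n \geq L}}\Lambda'(n+1)V(n)
&\ll N\sum_s\sumsf_{q \leq Q}2^{\omega(q)}\prod_{p \mid sq}\frac{2L}{p-1} \\
&\leq \frac{N}{k!}\Big(\sum_{p \leq Q}\frac{6L}{p-1}\Big)^k\prod_{p \leq Q}\Big(1+\frac{4L}{p-1}\Big)
\ll NK^{4L}\frac{(7L\log K)^k}{k!}.
\end{align*}
Since $\log k! = (1+\delta+o(1))K$ and $k\log(7L\log K)=o(K)$, the last expression is $\alpha^{1+\delta+o(1)}N$. The integers $n<L$ contribute $O(Q^2)$, because $V(n) \leq Q^2$ for all $n$. Together with (\ref{WV}), this proves (ii).
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem~\ref{main}]
Let $A \subseteq [N]$ have size $M=\alpha N$. By orthogonality,
\[
\sum_{\substack{a,b \in A \\ a>b}}\Big(1-\frac{a-b}{N}\Big)\Lambda'(a-b+1)W(a-b) = \int_{\T}|\widehat{1_A}(\theta)|^2\,\Re S(\theta)\,d\theta.
\]
If $|\theta| \leq 1/(4N)$, the numbers $e(-a\theta)$ with $a \in A$ lie on a quarter of the unit circle, and so $|\widehat{1_A}(\theta)|^2 \geq M^2/2$. We use part (ii) of Proposition~\ref{positivity} for these $\theta$, and part (i) with Parseval's identity for the others. It follows that
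\[
\sum_{\substack{a,b \in A \\ a>b}}\Lambda'(a-b+1)|W(a-b)| \geq \frac{M^2}{24}-O(MNQ^{-1/2}) = M^2\Big(\frac1{24}-O(\alpha^{1/2})\Big).
\]
Each integer has at most $M$ representations as $a-b$. By Lemma~\ref{size}(ii), the pairs with $a-b \in \mathcal{B}$ thus contribute at most $\alpha^{\delta/2}M^2$ to the left-hand side. Applying Lemma~\ref{size}(i) to the other pairs gives
\[
R(A)\cdot K\big((1+\kappa)e^{\delta}\big)^k\log N \gg M^2.
\]
As $k=(1+\delta+o(1))\mathcal{L}$ and $K=2^{o(\mathcal{L})}$, the bound follows from (\ref{choice}).
\end{proof}

For the upper bound we replace each point of a set of Ruzsa's type by an arithmetic progression.

\begin{proof}[Proof of the upper bound in Theorem~\ref{main}]
Let $p_1<p_2<\cdots$ be the primes, and take $\ell$ maximal subject to $D := p_1\cdots p_\ell \leq 1/(4\alpha)$. By the prime number theorem, $\ell=(1+o(1))\mathcal{L}$ and $p_{\ell+1} \ll K$. Since $D/\phi(D) \leq \ell+1$, we have
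\[
1/\phi(D) \leq 4\alpha p_{\ell+1}(\ell+1) \ll \alpha K^2.
\]
List the subsets of $[\ell]$ as $S_1,\dots,S_{2^\ell}$ in order of non-increasing size, and put $H := N/2^{\ell+1}$. As $2^\ell \leq D \leq N^c$, we have $H/D \geq N^{1/2}$. Define
\[
A_j := \{a \in \Z : (2j-1)H<a \leq 2jH \text{ and } a \equiv 1_{i \in S_j} \ (\mathrm{mod}\ p_i) \text{ for all } i \leq \ell\}.
\]
The union of these sets has at least $2^\ell(H/D-1) \geq N/(4D) \geq M$ elements. Let $A$ consist of any $M$ of them.

Let $a \in A_{j'}$ and $b \in A_j$ with $a>b$, so that $j' \geq j$. If $j'>j$, then there is some $i \in S_j\setminus S_{j'}$. The number $a-b+1$ is then divisible by $p_i$ and exceeds $H>p_i$, so it is composite. If $j'=j$, then $a-b+1$ is at most $H+1$ and is congruent to $1$ modulo $D$. By the Brun--Titchmarsh inequality,
\[
R(A) \ll \frac{MH}{\phi(D)\log N} \ll \frac{K^2}{2^\ell}\cdot\frac{M^2}{\log N},
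\]
and $K^22^{-\ell}=2^{-(1+o(1))\mathcal{L}}$.
\end{proof}

\section{Fourier coefficients of well-spread sets}\label{spread}
We turn to Theorem~\ref{almost}. The estimate which we need says that a set which is not concentrated in any residue class has little Fourier mass at rationals of small denominator.

\begin{prop}\label{level}
Fix $0<\sigma<\tau<1/2$ and put $\eta := (\tau-\sigma)/3$. Let $B \subseteq [X]$ satisfy $|B| \geq X^{1-\sigma}$, and suppose that the measure $\nu := 1_B/|B|$ satisfies
\begin{equation}\label{spreadness}
\nu(a+q\Z) \leq q^{\sigma-1} \qquad\text{for all } a \in \Z \text{ and } q \leq X^\eta.
\end{equation}
Then, as $X \to \infty$, we have uniformly in $B$ and in $1 \leq E \leq X^\eta$,
\[
\sumsf_{r \leq E}\ \sumred_{b \bmod r}|\widehat{\nu}(b/r)|^2 \leq E^{2\tau}X^{o(1)}.
\]
\end{prop}

What matters for us is that $2\tau<1$. For the set of squares, which has about $X^{1/2}$ elements, the sum is of order $E$.

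The proof rests on a form of the hypercontractive inequality of Keevash, Lifshitz, Long and Minzer~\cite{KLLM24}, whose short proof we include. The idea of controlling the right-hand side by the quantity being estimated comes from Keller, Lifshitz and Marcus~\cite{KLM23}; see also~\cite{GS24}.

\begin{lemma}\label{hyper}
Let $(x_i)_{i \in I}$ be finitely many independent random variables, each taking finitely many values. For $S \subseteq I$, let $f_S$ be a function of $x_S := (x_i)_{i \in S}$, with values in a real Hilbert space $\mathcal{H}$, which has mean zero in each of these variables separately. Let $m$ be a positive integer and put $\rho := 2^{-m}$. Then
\[
\E\Big\|\sum_{S \subseteq I}\rho^{|S|}f_S\Big\|^{2m} \leq \sum_{J \subseteq I}\E\Big(\sum_{S \supseteq J}\E\big(\|f_S\|^2 \mid x_J\big)\Big)^m.
\]
\end{lemma}

\begin{proof}
We first show that if $v \in \mathcal{H}$ and $g$ is a random vector of mean zero, then
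\begin{equation}\label{onevar}
\E\|v+\rho g\|^{2m} \leq \big(\|v\|^2+\E\|g\|^2\big)^m+\E\|g\|^{2m}.
\end{equation}
Expand $(\|v\|^2+2\rho\, v\cdot g+\rho^2\|g\|^2)^m$ in powers of $\rho$. The coefficient of $\rho$ has mean zero. For $2 \leq j \leq 2m$, the coefficient of $\rho^j$ is at most
\[
\binom{2m}{j}\|v\|^{2m-j}\|g\|^j \leq \binom{2m}{j}\big(\|v\|^{2m-2}\|g\|^2+\|g\|^{2m}\big).
\]
Since $\sum_{j \geq 2}\binom{2m}{j}\rho^j \leq 4^m\rho^2=1$, the left-hand side of (\ref{onevar}) is at most $\|v\|^{2m}+\|v\|^{2m-2}\E\|g\|^2+\E\|g\|^{2m}$, which gives (\ref{onevar}).

We now use induction on $|I|$, the case $I=\emptyset$ being trivial. Pick $i \in I$, condition on the other variables, and apply (\ref{onevar}) with
\[
v := \sum_{S \subseteq I\setminus\{i\}}\rho^{|S|}f_S \qquad\text{and}\qquad g := \sum_{S \subseteq I\setminus\{i\}}\rho^{|S|}f_{S\cup\{i\}}.
\]
The first term on the right of (\ref{onevar}) is the $2m$-th power of the norm of $v+g$ in the Hilbert space of $\mathcal{H}$-valued functions of $x_i$. We bound its mean by applying the inductive hypothesis in that space to the functions $f_S+f_{S\cup\{i\}}$, and obtain the terms with $i \notin J$. We bound the mean of the second term by fixing $x_i$ and applying the inductive hypothesis to the functions $f_{S\cup\{i\}}$, and obtain the terms with $i \in J$.
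\end{proof}

\begin{proof}[Proof of Proposition~\ref{level}]
All moduli in this proof are squarefree. Let $\nu_{q,a} := q\nu 1_{a+q\Z}$. For $r$ coprime to $q$, define the real function
\[
g_{q,a,r}(x) := \sum_{x'}\nu_{q,a}(x')c_r(x-x') = \sumred_{b \bmod r}\widehat{\nu_{q,a}}(b/r)e(bx/r),
\]
and put
\[
\Delta(q,a,E) := \sumsf_{\substack{r \leq E \\ (r,q)=1}}\M g_{q,a,r}^2 = \sumsf_{\substack{r \leq E \\ (r,q)=1}}\ \sumred_{b \bmod r}|\widehat{\nu_{q,a}}(b/r)|^2.
\]
Let $\Theta$ be the maximum of $\Delta(q,a,E)^{1/2}(qE)^{-\tau}$ over all triples with $E \geq 1$ and $qE \leq X^\eta$. It suffices to show that $\Theta \leq X^{o(1)}$.

Fix a triple $(q,a,E)$ which attains the maximum. Write $\Delta := \Delta(q,a,E)$, which is positive because $\Theta \geq \Delta(1,0,1)^{1/2}=1$. Let $G$ be the sum of the functions $g_{q,a,r}$ over $r \leq E$ coprime to $q$, so that $\Delta=\sum_xG(x)\nu_{q,a}(x)$. Fix a large integer $m_0$, and let $m \leq m_0$ be the largest positive integer with $E^{2m} \leq X^{1-\eta}$. The terms $o(1)$ below may depend on $m_0$.

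We first bound $\Delta$ by a moment of $G$. The function $\Phi(x) := (\sin(\pi x/2X)/(\pi x/2X))^2$ is $\gg 1$ on $[X]$. By Poisson summation, $\sum_x\Phi(x)=2X$, and $\sum_x\Phi(x)e(x\xi)=0$ whenever $\xi$ is at distance at least $1/X$ from $\Z$. All frequencies of $1_{a+q\Z}G^{2m}$ have denominator at most $qE^{2m} \leq X$, and the period of $G$ is coprime to $q$. Hence
\[
\sum_xG(x)^{2m}\nu_{q,a}(x) \ll qX^{\sigma-1}\sum_x\Phi(x)1_{a+q\Z}(x)G(x)^{2m} = 2X^\sigma\,\M G^{2m}.
\]
By (\ref{spreadness}), the total mass of $\nu_{q,a}$ is at most $q^\sigma$. So H\"older's inequality gives
\begin{equation}\label{holder}
\Delta \ll q^\sigma\big(X^\sigma\,\M G^{2m}\big)^{1/(2m)}.
\end{equation}

We next bound the moment by $\Delta$. Regard the residues of $x$ modulo the primes $p \leq E$, $p \nmid q$, as independent uniform random variables. The function $g_{q,a,r}$ depends only on those with $p \mid r$, and it has mean zero in each of them. Apply Lemma~\ref{hyper} to the functions $2^{m\omega(r)}g_{q,a,r}$ with $r \leq E$. Since $2^{\omega(r)} \leq X^{o(1)}$, we get
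\begin{equation}\label{moment}
\M G^{2m} \leq X^{o(1)}\sumsf_{\substack{t \leq E \\ (t,q)=1}}\ \max_{x_0}\Gamma(t,x_0)^m, \qquad
\Gamma(t,x_0) := \sumsf_{\substack{r \leq E/t \\ (r,qt)=1}}\E\big(g_{q,a,tr}(x)^2 \mid x \equiv x_0 \ (\mathrm{mod}\ t)\big).
\end{equation}
For $s \mid t$, let $a_s$ be congruent to $a$ modulo $q$ and to $x_0$ modulo $s$. We have $c_{tr}=c_tc_r$ and $c_t(n)=\sum_{s \mid t}\mu(t/s)s1_{s \mid n}$. Therefore
\[
g_{q,a,tr}(x) = \sum_{s \mid t}\mu(t/s)\,g_{qs,a_s,r}(x) \qquad\text{whenever } x \equiv x_0 \ (\mathrm{mod}\ t).
\]
The functions on the right have period $r$, which is coprime to $t$. By the triangle inequality and the maximality of $(q,a,E)$,
\[
\Gamma(t,x_0)^{1/2} \leq \sum_{s \mid t}\Delta(qs,a_s,E/t)^{1/2} \leq 2^{\omega(t)}\Theta(qE)^\tau = 2^{\omega(t)}\Delta^{1/2}.
\]
Thus (\ref{moment}) gives $\M G^{2m} \leq X^{o(1)}E\Delta^m$.

Substituting this into (\ref{holder}), and using $\sigma<\tau$ and $E \leq X^\eta$, we obtain
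\[
\Theta \leq X^{(\sigma+\eta)/(2m)+o(1)}E^{-\tau}.
\]
If $m=m_0$, this is at most $X^{1/m_0+o(1)}$. If $m<m_0$, then $E^{2m+2}>X^{1-\eta}$, and so $E^{2m}>X^{1-3\eta}$. Our choice of $\eta$ ensures that $\tau(1-3\eta) \geq \sigma+\eta$, and hence $\Theta \leq X^{o(1)}$ in this case. Since $m_0$ is arbitrary, the proposition follows.
\end{proof}

\section{Shifted almost primes}\label{sieve}
Let $A$ be as in Theorem~\ref{almost}, and set
\[
\sigma := 1/2-\varepsilon/2, \qquad \tau := 1/2-\varepsilon/4, \qquad \eta := \varepsilon/12.
\]
In this section implied constants are absolute, and $o(1)$ refers to the limit $N \to \infty$ with $\varepsilon$ fixed.

We first pass to a progression on which $A$ is well spread. Choose integers $1 \leq d \leq N$ and $-d<a_0 \leq 0$ which maximise $d^{1-\sigma}|A \cap (a_0+d\Z)|$. Put
\[
X := \lceil N/d\rceil, \qquad B := \{x : a_0+dx \in A\} \subseteq [X], \qquad \nu := 1_B/|B|.
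\]
Comparison with the modulus $1$ shows that $|B| \geq (N/d)^{1-\sigma}N^{\varepsilon/2}$. Hence $X \geq N^{\varepsilon/2}$ and $|B| \geq X^{1-\sigma}$. Comparison with the modulus $dq$ gives (\ref{spreadness}). So Proposition~\ref{level} applies to $B$. We shall find a non-zero $n \in B-B$ such that $d^2n^2-1$ has no small prime factor.

For a periodic function $f$, write
\[
\langle f\rangle := \sum_{x,x'}\nu(x)\nu(x')f(x-x') = \sum_{\xi}\widetilde{f}(\xi)|\widehat{\nu}(\xi)|^2.
\]
We write $f \prec g$ if $|\widetilde{f}(\xi)| \leq \widetilde{g}(\xi)$ for all $\xi$. Such relations can be added and multiplied, and $f \prec g$ implies $|\langle f\rangle| \leq \langle g\rangle$.

For odd primes $p \nmid d$, define
\[
\psi_p(n) := 2\cdot 1_{p \mid n}-1_{p \mid dn-1}-1_{p \mid dn+1},
\]
and if $d$ is odd let $\psi_2(n) := (-1)^n$. In both cases $\psi_p$ has mean zero, its Fourier coefficients lie in $[0,4/p]$, we have $\M\psi_p^2 \leq 6/p$, and
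\begin{equation}\label{minusone}
\psi_p(n)=-1 \qquad\text{whenever } p \mid d^2n^2-1.
\end{equation}
Let $\mathcal{Q}$ be the set of squarefree integers coprime to $d$, and put $\psi_q := \prod_{p \mid q}\psi_p$ for $q \in \mathcal{Q}$. With $Y := X^{\eta/2}$ and $\lambda(q) := \max(0,1-\log q/\log Y)$, define
\[
U := \sum_{q \in \mathcal{Q}}\lambda(q)\psi_q \qquad\text{and}\qquad U_0 := \sum_{\substack{q \in \mathcal{Q} \\ q \leq Y}}\psi_q.
\]
Our sieve weight is $U^2$. We cannot evaluate $\langle U^2\rangle$, but it is enough to compare it with $\langle U_0^2\rangle$.

\begin{lemma}\label{doubling}
For large $N$ we have $\langle U^2\rangle \geq 1$ and $\langle U_0^2\rangle \ll \langle U^2\rangle$.
\end{lemma}

\begin{proof}
Since $1 \prec U$, we have $1 \prec U^2$, which gives the first claim.

The Fourier coefficients of $U_0^2$ are supported on the $\xi$ whose denominator $r$ lies in $\mathcal{Q}$ and is at most $Y^2$. Fix such a $\xi$. Below, $t$ ranges over the elements of $\mathcal{Q}$ coprime to $r$, and $h(t) := \M\psi_t^2$. The function $h$ is multiplicative, with $0 \leq h(p) \leq 6/p$. By (\ref{crt}), the coefficient of $\psi_q\psi_{q'}$ at $\xi$ vanishes unless $q=q_1t$ and $q'=q_2t$ for some $q_1,q_2 \mid r$ and some $t$. Let $\beta(q_1,q_2) \geq 0$ be the coefficient of $\psi_{q_1}\psi_{q_2}$ at $\xi$. Then
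\begin{align}
\widetilde{U^2}(\xi) &= \sum_{q_1,q_2 \mid r}\beta(q_1,q_2)\sum_t\lambda(q_1t)\lambda(q_2t)h(t), \label{U2} \\
0 \leq \widetilde{U_0^2}(\xi) &\leq \Pi(Y)\sum_{q_1,q_2 \mid r}\beta(q_1,q_2), \qquad\text{where } \Pi(Z) := \prod_{\substack{p \leq Z \\ p \nmid dr}}(1+h(p)). \label{U02}
\end{align}

Suppose that $r \leq Y^{1/4}$. The inner sum in (\ref{U2}) is then at least $\frac14\sum_{t \leq Y^{1/4}}h(t)$. Put $Z := Y^{1/100}$, and give each $t$ whose prime factors are at most $Z$ the probability $h(t)/\Pi(Z)$. The mean of $\log t$ is at most $\sum_{p \leq Z}6(\log p)/p \leq 7\log Z$. By Markov's inequality and Mertens' theorem,
\[
\sum_{t \leq Y^{1/4}}h(t) \geq \tfrac12\Pi(Z) \gg \Pi(Y).
\]
Hence $\widetilde{U_0^2}(\xi) \ll \widetilde{U^2}(\xi)$. As all Fourier coefficients of $U^2$ are non-negative, these $\xi$ contribute $O(\langle U^2\rangle)$ to $\langle U_0^2\rangle$.

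For general $r$, the sum in (\ref{U02}) is the coefficient of $\prod_{p \mid r}(1+\psi_p)^2$ at $\xi$, which is at most $14^{\omega(r)}/r$. Thus $\widetilde{U_0^2}(\xi) \leq X^{o(1)}/r$. We split the range $Y^{1/4}<r \leq Y^2=X^\eta$ dyadically and apply Proposition~\ref{level}. This range contributes at most $X^{o(1)}Y^{(2\tau-1)/4}=o(1)$ to $\langle U_0^2\rangle$, and the second claim follows.
\end{proof}

In the last step, positivity lets us replace the primes dividing $d^2n^2-1$ by the primes dividing $n$. These are controlled by the size of $n$, as in Gallagher's larger sieve~\cite{Gal71}.

\begin{proof}[Proof of Theorem~\ref{almost}]
Let $p \nmid d$. By (\ref{minusone}), if $p \mid d^2n^2-1$ then $U(n)=U_p(n)$, where
\[
U_p := \sum_{\substack{q \in \mathcal{Q} \\ p \nmid q}}\big(\lambda(q)-\lambda(pq)\big)\psi_q \prec \frac{\log p}{\log Y}\,U_0.
\]
We also have $1_{p \mid d^2n^2-1} \prec 2\cdot 1_{p \mid n}$, since the left-hand side is the indicator function of at most two classes modulo $p$. Therefore
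\begin{equation}\label{transfer}
\big\langle U^21_{p \mid d^2n^2-1}\big\rangle \leq 2\Big(\frac{\log p}{\log Y}\Big)^2\big\langle U_0^21_{p \mid n}\big\rangle.
\end{equation}
This also holds for $p \mid d$, when the left-hand side is zero.

Let $z := X^{2c_1\varepsilon^2}$, where $c_1$ is a small absolute constant, so that $z \leq Y$. We sum (\ref{transfer}) over $p \leq z$. If $0<|n| \leq X$, then $\sum_{p \mid n,\ p \leq z}(\log p)^2 \leq \log z\log X$. The value $n=0$ has weight $1/|B| \leq X^{-1/2}$ in $\langle\,\cdot\,\rangle$, and $0 \leq U(0) \leq U_0(0) \leq Y^2$, so it contributes $O(Y^5X^{-1/2})=o(1)$. By Lemma~\ref{doubling},
\[
\sum_{p \leq z}\big\langle U^21_{p \mid d^2n^2-1}\big\rangle \leq \frac{2\log z\log X}{(\log Y)^2}\langle U_0^2\rangle+o(1) \leq \frac12\langle U^2\rangle+o(1),
\]
provided that $c_1$ is small enough; here we used $\log Y=(\varepsilon/24)\log X$.

It follows that the $n$ for which $d^2n^2-1$ has no prime factor up to $z$ contribute at least $1/2-o(1)$ to $\langle U^2\rangle$. The value $n=0$ contributes $o(1)$. So some $n=x-x'$, with $x \neq x'$ in $B$, has this property, and by symmetry we may assume that $x>x'$. Since $z \geq N^{c_1\varepsilon^3}$, the elements $a := a_0+dx$ and $b := a_0+dx'$ are as required.
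\end{proof}

\section{The van der Corput constant}\label{vdcsec}
The argument is modelled on Vaughan's lower bound for the $L^1$ norm of the exponential sum over primes~\cite{Vau88}, in the large sieve form due to Eckels, Jin, Ledoan and Tobin~\cite{EJLT23}. We observe that it uses nothing about the coefficients except their support.

\begin{proof}[Proof of Theorem~\ref{vdc}]
Let $P$ be as in (\ref{cosine}), and put $a_n := 0$ for those $n \geq 1$ which do not occur in it. Then $\int_{\T}P=a_0$, and $a_n=2\int_{\T}P(\theta)e(-n\theta)\,d\theta$ for $n \geq 1$. Fix a smooth function $\chi$, supported on $[1/2,2]$, such that $\sum_{j \geq 0}\chi(n/2^j)=1$ for all $n \geq 1$. For $H=2^j$, define
\[
k_H(\theta) := \sum_{n \geq 1}\chi(n/H)e(n\theta), \qquad
P_H(\theta) := \sum_{n \geq 1}a_n\chi(n/H)e(n\theta) = 2\int_{\T}P(\theta')k_H(\theta-\theta')\,d\theta'.
\]
Summing by parts twice gives $k_H(\theta) \ll H(1+H|\theta|)^{-2}$ for $|\theta| \leq 1/2$. Distinct points of $\Q/\Z$ with denominators at most $\sqrt H$ are at least $1/H$ apart. Since $P \geq 0$, it follows that
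\begin{equation}\label{farey}
\sum_{q \leq \sqrt H}\ \sumred_{b \bmod q}|P_H(b/q)| \ll H\int_{\T}P = Ha_0.
\end{equation}

If $a_n\chi(n/H) \neq 0$, then $n+1$ is a prime and $n+1 \geq H/2+1>\sqrt H$. So $c_q(n+1)=\mu(q)$ for every squarefree $q \leq \sqrt H$, and hence
\[
\sumred_{b \bmod q}e(b/q)P_H(b/q) = \mu(q)P_H(0).
\]
Each of these $\gg\sqrt H$ moduli contributes at least $|P_H(0)|$ to (\ref{farey}), and so $P_H(0) \ll \sqrt H\,a_0$. Summing over the powers of two $H \leq 2N$, we conclude that
\[
1 = P(0) = a_0+\sum_HP_H(0) \ll \sqrt N\,a_0. \qedhere
\]
\end{proof}

\end{document}
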